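# Pairing of point-like topological excitations at all temperatures: from linear confinement to string breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous treatment of the pairing of vortices and global monopoles in the lattice $O(N)$ model in $D=N$ dimensions. At every temperature, the critical one included, the smallest attainable density of pairs longer than $r$ is $\exp[-(1+o(1))f\omega r^D]$. Here $\omega$ is the volume of the unit ball and $f$ is the free energy per site needed to forbid defects. For $N\ge3$ and low temperature $T$ we also prove linear confinement, with upper and lower bounds of the form $e^{-\sigma r/T}$, over distances exponentially large in $1/T$. The cluster lengths used to locate a transition to a dense monopole gas turn out to coincide in large volumes at every $T>0$. In a box of side $L$ that transition is a crossover, at a temperature of order $1/\ln\ln L$.

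## I. Introduction

Point defects offer a concrete picture of how an ordered medium becomes disordered. In the two-dimensional $XY$ model vortices are bound at low temperature, and their release destroys algebraic order [1,2]. The three-dimensional Heisenberg magnet also has point defects, the global monopoles or hedgehogs, and so does every $O(N)$ model in $D=N$ dimensions. Do these defects ever separate from their partners, and how large can a pair become?

The question has mostly been approached by simulation. Lau and Dasgupta [3] and Kamal and Murthy [4] found that suppressing monopoles removes or alters the Heisenberg transition. Motrunich and Vishwanath [5] later identified the disordered phase of the suppressed model as one with an emergent photon. Holm and Janke [6] found no divergence in the temperature derivative of the monopole density. For vortices, Bietenholz, Gerber and Rejón-Barrera [7] used optimal pairings to follow the unbinding. For static fields, the energy of a monopole pair is known to grow linearly with its size [8,9].

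Antunes, Bettencourt and Kunz [10] addressed the question directly. From a single-pair free energy estimate and a cluster analysis of simulated configurations, they concluded that monopoles never unbind for $N=D\ge3$. They also reported a transition to a dense state near $0.75\,T_c$ on a $100^3$ lattice. It was located by comparing the clustering length $\ell_{\rm neut}$, at which all clusters become neutral, with the length $\ell_{\rm perc}$, at which they merge into one. Their estimate neglects the interaction between pairs, which is uncontrolled once the gas is dense. We know of no rigorous result on monopole pairing at positive temperature.

In this paper we prove the absence of unbinding, in this geometric sense, for fixed-length spins, and we find the pair-size law. Let $\nu(r)$ be the density of pairs longer than $r$ when the defects are paired as well as possible, and let $\beta=1/T$. We show that

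$$\ln\nu(r)\sim-f\omega r^D\qquad(N\ge2,\ \text{all }T>0,\ r\to\infty),\tag{1}$$

$$e^{-C\beta r}\le\nu(r)\le e^{-c\beta r}\qquad(N\ge3,\ \text{low }T,\ 1\le r\le e^{c\beta}),\tag{2}$$

$$\ell_{\rm neut}\sim\ell_{\rm perc}\sim\left(\frac{D\ln L}{f\omega}\right)^{1/D}\qquad(N\ge2,\ \text{all }T>0,\ L\to\infty).\tag{3}$$

The Boltzmann law assumed in [10] therefore holds in form at moderate distances. At large distances it gives way to a much faster decay, because a long pair can exchange partners with the defects around it. Equation (3) shows that the dense criterion of [10] is met at every positive temperature in a large enough box.

Several ingredients come from earlier work. We use Gaussian domination [11] and the chessboard estimate [12]. Combining the marriage theorem with a Gauss law and a slowly varying radius follows Sodin and Tsirelson [13] and Elboim, Spinka and Yakir [14]. The latter matched independently perturbed lattices with the tail of the hole probability, up to a constant in the exponent. Here the points are interacting defects, and we obtain the constant as well. Equation (3) is analogous to Penrose's law for independent points [15]. The control of a degree by mean oscillation is due to Brezis and Nirenberg [16].

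Section II computes the free energy of a region without defects and bounds that of an isolated charge. Section III proves (1) and (3). Section IV proves (2) and locates the crossover to the dense gas. Section V discusses the results, and two appendices contain the geometric constructions.

## II. Free energy of voids and of isolated charges

### A. The model and its charges

We place unit vectors $s_x\in\mathbb R^N$ on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^D$, with $L$ even and $N=D\ge2$. The energy is

$$H=-\sum_{\langle xy\rangle}s_x\cdot s_y ,\tag{4}$$

and $P$ is the Gibbs measure at $\beta\in[0,\infty)$. The positive constants $c,C$ depend only on $D$ and may change from line to line. A constant $C_\varepsilon$ may also depend on $\varepsilon$. **No constant depends on $\beta$ or $L$.** Distances are Euclidean.

A *cell* is a unit cube of the lattice, and distances between cells are measured between their centers. Each cell has one corner whose coordinates are all even. We cut the cell into the $D!$ simplices spanned by the shortest lattice paths from that corner to the opposite one. This triangulation is invariant under even translations and under reflection in every lattice plane.

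Let $\hat s$ be the piecewise affine extension of the spins. Almost surely any $N$ spins are linearly independent, so $\hat s$ does not vanish on the faces of the cells. The charge of a cell is the degree of $\hat s/|\hat s|$ on its boundary. For $N=2$ this is the plaquette winding number. For $N=3$ it is the solid-angle rule of [10,17], with a symmetric choice of face diagonals.

The total charge $Q(V)$ of a set $V$ of cells is the signed area of the image of its boundary, in units of the area of the sphere. Each boundary simplex is mapped into a hemisphere. We therefore have the Gauss law

$$|Q(V)|\le C\times(\text{number of boundary faces of }V),\qquad Q(\Lambda)=0.\tag{5}$$

In particular, cell charges are bounded. A cell of charge $q$ holds $q$ monopoles if $q>0$, and $|q|$ antimonopoles if $q<0$. We use these words for $N=2$ as well.

A *pairing* $\pi$ is a measurable rule that assigns to each configuration a bijection between monopoles and antimonopoles. We write

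$$\nu_\pi(r)=L^{-D}\,\big\langle\text{number of pairs of }\pi\text{ longer than }r\big\rangle .$$

### B. The cost of a void

For a set $X$ of sites, let $P_X$ be the model on $X$ with free boundary conditions, and let $b(X)$ be the number of bonds leaving $X$. Each bond has energy in $[-1,1]$. Hence, for an event $G$ that depends on the spins in $X$,

$$e^{-2\beta b(X)}P_X(G)\le P(G\mid\text{spins outside }X)\le e^{2\beta b(X)}P_X(G).\tag{6}$$

For the same reason, the conditional density of the spins in $X$ relative to the uniform measure lies between $e^{-4D\beta|X|}$ and $e^{4D\beta|X|}$. We call this the *finite energy* property.

Let $P^0$ be $P$ conditioned on all cells being neutral. Both measures are reflection positive in every lattice plane, because their weights are reflection-symmetric products of nonnegative cell factors. The chessboard estimate [12] then applies to either measure $\mu$. For a reflection-invariant property of a single cell and any set $V$ of cells, it states that

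$$\mu(\text{all cells of }V\text{ have the property})\le\mu(\text{all cells have it})^{|V|/L^D}.\tag{7}$$

Define $f_L=-L^{-D}\ln P(\text{all cells are neutral})$. By (7),

$$P(\text{all cells of }V\text{ are neutral})\le e^{-f_L|V|}.\tag{8}$$

We also have

$$ce^{-C\beta}\le f_L\le C(1+\beta).\tag{9}$$

For the upper bound, confine all spins to a small fixed cap and use finite energy. For the lower bound, note that a cell whose spins point approximately away from its center has charge one. Each of $(L/2)^D$ cells without common corners is therefore charged with conditional probability at least $ce^{-C\beta}$.

There is a converse to (8). Let $G$ depend on the spins in $X$, and let $\bar X$ be the set of cells with a corner in $X$. By (6) and (8),

$$P^0(G)\,e^{-f_LL^D}\le P(G,\ \text{no charge outside }\bar X)\le e^{2\beta b(X)}P_X(G)\,e^{-f_L(L^D-|\bar X|)} .$$

Hence

$$P_X(G)\ge P^0(G)\,e^{-f_L|\bar X|-2\beta b(X)}.\tag{10}$$

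Take for $X$ the corners of a cube of $k^D$ cells, with $k\le L-2$, and for $G$ the event that these cells are neutral. Equations (6) and (8)–(10) give $|f_L+k^{-D}\ln P_X(G)|\le C(1+\beta)/k$. Since $P_X(G)$ does not depend on $L$, the limit $f=\lim_{L\to\infty}f_L$ exists, and

$$|f_L-f|\le C(1+\beta)/L .\tag{11}$$

Thus $f$ is the free energy difference per site, in units of $T$, between the monopole-free model and the ordinary one. It obeys (9). It is continuous in $\beta$, because $|H|\le DL^D$ implies $|\partial_\beta f_L|\le2D$.

### C. The cost of an isolated charge

Write $x=(x_\perp,x_D)$ and fix a unit vector $\mathbf e$. Fix an even integer $w\ge4$ and a continuous map $u:\mathbb R^{D-1}\to S^{N-1}$ with the following properties. It equals $\mathbf e$ outside $[-w/2,w/2]^{D-1}$, it has degree one, and it varies by at most $1/4$ on each unit cube. Dilating a fixed smooth map produces such a $u$, with $w$ depending only on $D$. The configuration

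$$\sigma_x=u(x_\perp)\quad(x_D\ge1),\qquad\sigma_x=\mathbf e\quad(x_D\le0)$$

is a string that ends in the *core* $\mathcal K=[-w,w]^{D-1}\times[0,1]$. In any cell outside the core, the corner values are within $1/4$ of each other. These cells are neutral, while $Q(\mathcal K)=\pm1$. The same is true of every configuration within $1/10$ of $\sigma$ at each site.

Let $E_r$ be the event that $Q(\mathcal K)=\pm1$ and that all other cells within distance $r$ of a core cell are neutral. On $E_r$, every pairing has a pair that leaves the core, and this pair is longer than $r$. Summing over even translates of the core counts each pair at most $C$ times. So, for every $\pi$,

$$\nu_\pi(r)\ge c\,P(E_r).\tag{12}$$

**Lemma 1.** *Let $2\le r\le L/C$. For any values of the spins farther than $r+C$ from the origin, the conditional probability of $E_r$ is at least*

$$\exp\left[-f_L\omega r^D-C(1+\beta+\ln r)\,r^{D-1}\right].$$

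To leading order, a void with a net charge at its center costs no more than an empty one. The proof is in Appendix B.

## III. Charge pairing and clustering at arbitrary temperature

### A. The distribution of pair sizes

**Theorem 1.** *Let $N=D\ge2$, $\beta\ge0$ and $0<\varepsilon<1$, and consider the range*

$$C_\varepsilon e^{C\beta}\le r\le L/C_\varepsilon .\tag{13}$$

*(a) There is a pairing with $\nu_\pi(r)\le e^{-(1-\varepsilon)f\omega r^D}$ throughout this range.*

*(b) Every pairing has $\nu_\pi(r)\ge e^{-(1+\varepsilon)f\omega r^D}$ throughout this range.*

Part (b) follows from (12) and Lemma 1. Indeed, by (9) and (11), the error terms are below $\varepsilon f\omega r^D$ in the range (13).

For (a) we show that a failure of pairing at distance $r$ requires a nearly empty region with the volume of a ball of radius $r$. We need a geometric fact, proved in Appendix A. Set $M=3\cdot4^D+2$, and let $B(z,\rho)$ denote a closed ball.

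**Lemma 2.** *Let $\rho\ge4\sqrt D$. Suppose that $A,W\subset\mathbb Z^D$ both meet $B(z,2\rho)$, and that their parts inside $B(z,M\rho)$ are more than $\rho$ apart. Then $B(z,M\rho)$ contains at least $\omega(\rho-\sqrt D)^D-1$ lattice points outside $A\cup W$.*

*Step 1: blocks.* Fix a small $\delta>0$, to be chosen in terms of $\varepsilon$. Put $\theta=\delta/(4DM)$, let $\rho_0=\rho_0(\delta)$ be a large integer, and let $K=\lceil C_\delta e^{C\beta}\rceil$ be large. We may assume $L\ge K^2$.

Divide each axis into $L'$ intervals of length $K$ or $K+1$. Their products are *blocks*, which we regard as the points of a torus of side $L'$. Two cells in blocks $x$ and $y$ are at distance at most $(K+1)(|x-y|+\sqrt D)$.

For a set $U$ of blocks, let $Q_+(U)$ and $Q_-(U)$ count its monopoles and antimonopoles. Let $\partial U$ be the set of blocks of $U$ that have a nearest neighbor outside $U$. By (5),

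$$|Q_+(U)-Q_-(U)|\le\gamma\,|\partial U|,\qquad\gamma=CK^{D-1}.\tag{14}$$

*Step 2: sparse regions are rare.* Let $\rho$ be an integer between $\rho_0$ and $\rho_{\max}=\lfloor L'/10M\rfloor$. Call a block $z$ *$\rho$-sparse* if $B(z,M\rho)$ contains a set $S$ of blocks with

$$|S|=\lceil(1-\delta)\omega\rho^D\rceil,\qquad Q_+(S)\le(5M)^D\gamma\rho^D .$$

Applying (14) to each block gives $Q_-(S)\le Q_+(S)+\gamma|S|$. So $S$ has at most $m=\lceil CK^{D-1}\rho^D\rceil$ charged cells, out of at most $Km$ cells.

There are at most $e^{C\rho^D}$ choices for $S$, and at most $(eK)^m$ choices for its charged cells. At least $(1-\delta)\omega(K\rho)^D-m$ cells are then neutral. By (8), (9) and (11),

$$P(z\text{ is }\rho\text{-sparse})\le\exp\left\{-(K\rho)^D\left[(1-\delta)f_L\omega-C\,\frac{1+\beta+\ln K}{K}\right]\right\}\le e^{-(1-2\delta)f\omega(K\rho)^D}.\tag{15}$$

The last step uses $f\ge ce^{-C\beta}$ and determines how large $K$ must be.

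*Step 3: a local pairing radius.* Let $h(z)$ be the largest $\rho$ for which $z$ is $\rho$-sparse, with $h(z)=\rho_0$ if there is none. If some block has $h(z)=\rho_{\max}$, we pair the defects arbitrarily. Otherwise define

$$R(x)=1+\max_z\,\big[h(z)-\theta|x-z|\big].$$

This function is $\theta$-Lipschitz. Moreover $\rho_z=\lceil R(z)\rceil$ satisfies $h(z)<\rho_z\le\rho_{\max}$, so $z$ is not $\rho_z$-sparse.

We claim that there is a pairing in which each monopole in a block $x$ has its partner in $B(x,R(x))$. The total numbers of monopoles and antimonopoles are equal. By Hall's marriage theorem, it is enough to show that for every set $A$ of blocks

$$Q_-(U)\ge Q_+(A),\qquad U=\bigcup_{a\in A}B(a,R(a)).\tag{16}$$

This is clear if $A$ is empty or $U$ is the whole torus. Otherwise take $z\in\partial U$ and put $\rho'=(1-M\theta)\rho_z-1$.

On $B(z,M\rho_z)$ we have $R\ge\rho'$. The parts of $A$ and $U^c$ in this ball are therefore more than $\rho'$ apart. The set $U^c$ contains a neighbor of $z$. Some $a\in A$ has $|z-a|\le R(a)\le\rho_z+\theta|z-a|$, and hence $|z-a|\le2\rho'$.

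Lemma 2 now shows that $(U\setminus A)\cap B(z,M\rho_z)$ contains at least $\omega(\rho'-\sqrt D)^D-1$ blocks. For large $\rho_0$ this is at least $(1-\delta)\omega\rho_z^D$. Since $z$ is not $\rho_z$-sparse,

$$Q_+\big((U\setminus A)\cap B(z,M\rho_z)\big)>(5M)^D\gamma\rho_z^D .\tag{17}$$

From the balls $B(z,M\rho_z)$ with $z\in\partial U$, select a disjoint family greedily, in order of decreasing radius. Call its centers $z_i$. Every block of $\partial U$ is within $2M\rho_{z_i}$ of some $z_i$, so $|\partial U|\le(5M)^D\sum_i\rho_{z_i}^D$. Summing (17) over the family gives $Q_+(U\setminus A)\ge\gamma|\partial U|$. By (14),

$$Q_-(U)\ge Q_+(A)+Q_+(U\setminus A)-\gamma|\partial U|\ge Q_+(A),$$

which is (16).

*Step 4: the tail.* Put $\rho_*=r/(K+1)-\sqrt D-1$. In the range (13) we have $\rho_0\le\rho_*\le\rho_{\max}$ and $K\rho_*\ge(1-\delta)r$.

Suppose that a monopole in block $x$ belongs to a pair longer than $r$. One possibility is that one of the $L'^D\le(C\rho_{\max})^D$ blocks is $\rho_{\max}$-sparse. The other is that $R(x)>\rho_*+1$, in which case some block within distance $\rho/\theta$ of $x$ is $\rho$-sparse for some $\rho>\rho_*$. By (15),

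$$\nu_\pi(r)\le\sum_{\rho\ge\rho_*}(C\rho/\theta)^D\,e^{-(1-2\delta)f\omega(K\rho)^D}\le e^{-(1-3\delta)f\omega(K\rho_*)^D}.$$

The second inequality holds because our choice of $K$ makes $\delta fK^D$ as large as we wish. Taking $\delta$ small proves (a). ∎

### B. Cluster lengths

Following [10], we group charged cells into clusters by joining any two at distance at most $l$. Let $\ell_{\rm neut}$ be the smallest $l$ for which all clusters are neutral; it is called $l_{\max}$ in [10]. Let $\ell_{\rm perc}$ be the smallest $l$ that gives a single cluster. Let $\ell_{\rm pair}$ be the length of the longest pair, minimized over pairings. All three are set to zero if there are no charges. A union of pairs is neutral, and so is the whole system. Hence

$$\ell_{\rm neut}\le\min(\ell_{\rm pair},\ell_{\rm perc}).$$

**Theorem 2.** *Let $N=D\ge2$ and $r_L=(D\ln L/f\omega)^{1/D}$. As $L\to\infty$, each of the ratios $\ell_{\rm neut}/r_L$, $\ell_{\rm pair}/r_L$ and $\ell_{\rm perc}/r_L$ tends to $1$ in probability and in mean. The convergence is uniform for $0\le\beta\le c\ln\ln L$.*

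*Proof.* By (9), for small $c$ and large $L$, any fixed multiple of $r_L$ lies in the range (13). Also, $r_L$ is bounded by a power of $\ln L$.

We first show that for $\ell=\ell_{\rm pair}$ and for $\ell=\ell_{\rm perc}$,

$$P(\ell>r)\le L^De^{-(1-\varepsilon)f\omega r^D}.\tag{18}$$

For $\ell_{\rm pair}$ this follows from Theorem 1(a). Suppose next that $\ell_{\rm perc}>r$, and choose one cluster at clustering length $r$. Let $A$ be the set of blocks that it meets. Let $U$ be the set of blocks within distance $\rho=\lfloor r/(K+1)-\sqrt D\rfloor$ of $A$.

Every charged cell in $U$ belongs to the chosen cluster. Thus $U$ is not the whole torus, and $U\setminus A$ contains no charge. By Lemma 2 with $W=U^c$, any block of $\partial U$ is $\rho$-sparse. Equation (15) now gives (18).

For the lower bound, place $(L/Cr)^D$ even translates of $E_r$ in disjoint balls of radius $r+C$. If any of them occurs, then $\ell_{\rm neut}>r$. Applying Lemma 1 to the balls in turn gives

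$$P(\ell_{\rm neut}\le r)\le\exp\left[-(L/Cr)^D\,e^{-(1+\varepsilon)f\omega r^D}\right].\tag{19}$$

Put $r=tr_L$, so that $e^{f\omega r^D}=L^{Dt^D}$. For small $\varepsilon$, the bound (18) tends to zero if $t>1$, and (19) tends to zero if $t<1$. This proves convergence in probability. Convergence in mean follows because all three lengths are at most $CL$, while (18) with $t=3$ and $\varepsilon=1/2$ is at most $L^{-7}$. ∎

## IV. Monopoles at low temperature in $D\ge3$

### A. Linear confinement

Theorem 1 concerns distances much larger than the spacing between defects. At low temperature there is a wide range of shorter distances where the energy of the string matters.

**Theorem 3.** *Let $N=D\ge3$, and let $\beta\ge\beta_0$, where $\beta_0$ depends only on $D$.*

*(a) There is a pairing with $\nu_\pi(r)\le e^{-c\beta r}$ for all $r\ge1$.*

*(b) Every pairing has $\nu_\pi(r)\ge e^{-C\beta r}$ for $1\le r\le\min(e^{c\beta},L/C)$.*

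We use Gaussian domination [11]. For any $g:\Lambda\to\mathbb R^N$ with $\sum_xg_x=0$, it states that

$$\big\langle e^{(g,s)}\big\rangle\le\exp\left[\frac{(g,(-\Delta)^{-1}g)}{2\beta}\right],\tag{20}$$

where $\Delta$ is the lattice Laplacian and $(g,s)=\sum_xg_x\cdot s_x$.

*Step 1: disordered cubes are costly.* For a cube $B$ with $n$ sites per side, $1\le n\le L$, let $m_B$ be its mean spin, and let

$$v(B)=n^{-D}\sum_{x\in B}|s_x-m_B|^2=1-|m_B|^2 .$$

Call $B$ *bad* if $v(B)>v_0=3^{-D}/4$. A bad cube has $n\ge2$.

Let $B_i$ be disjoint cubes of sides $n_i\ge2$. Let $\xi_i$ be independent standard Gaussian vectors in the spaces of zero-sum $\mathbb R^N$-valued functions on $B_i$. Put $g=\sum_i\sqrt{2\beta}\,\xi_i/n_i$. Averaging $e^{(g,s)}$ over the $\xi_i$ gives $\exp[\beta\sum_in_i^{D-2}v(B_i)]$.

To bound the right side of (20), use

$$(g,(-\Delta)^{-1}g)=\sup_\psi\Big[2(g,\psi)-\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2\Big].$$

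Dropping all bonds other than those internal to the cubes can only increase this supremum. We may thus replace $\Delta$ by the free-boundary Laplacians $\Delta_{B_i}$.

The eigenvalues of $-\Delta_B$ are $\sum_a4\sin^2(\pi k_a/2n)\ge4|k|^2/n^2$, with $k\in\{0,\dots,n-1\}^D$. After averaging over $\xi$, each cube therefore contributes at most

$$\prod_{k\ne0}\left(1-\frac1{2|k|^2}\right)^{-N/2}\le e^{Cn^{D-2}} .$$

This is where $D\ge3$ is needed. Markov's inequality now gives, for $\beta\ge\beta_0$,

$$P(\text{all }B_i\text{ are bad})\le\exp\Big[-(\beta v_0-C)\sum_in_i^{D-2}\Big]\le\exp\Big[-c\beta\sum_in_i\Big].\tag{21}$$

*Step 2: charges lie in neutral clusters of bad cubes.* Suppose that $B'$ is not bad, that $B\subset B'$, and that $|B'|\le3^D|B|$. Then

$$|m_B-m_{B'}|^2\le3^Dv(B')\le\tfrac14,\qquad|m_{B'}|>\tfrac12 .\tag{22}$$

So no convex combination of such means $m_B$ vanishes. In particular, the corners of a charged cell form a bad cube of side two.

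Call a cell *covered* if some bad cube contains all its corners. Let $m_n(x)$ be the mean spin on $x+\{0,\dots,n-1\}^D$. Then $m_1=s$, and $m_L$ is constant. Extend each $m_n$ affinely and interpolate linearly from $m_n$ to $m_{n+1}$. This defines a homotopy from $\hat s$ to a constant.

On a given cell, the $n$th stage involves only means over cubes of side $n$ or $n+1$. All of these lie in one cube $B'$ of side $\min(n+2,L)$ that contains the cell. If the cell is not covered, (22) shows that the homotopy never vanishes on it.

Consider a face-connected component of covered cells. Each of its boundary faces belongs to an uncovered cell. By homotopy invariance of the degree, the component has total charge zero. We define $\pi$ by pairing the defects within each component.

*Step 3: the clusters are small.* Suppose that a given cell is in the same component as a cell more than $r$ away. The two are then joined by a chain of bad cubes $B_1,\dots,B_j$, in which consecutive cubes share a site and $\sum_in_i\ge r/\sqrt D$.

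Choose $j$ minimal. Then nonconsecutive cubes are disjoint. Apply (21) to the odd or the even cubes, whichever have the larger total side. The given chain is bad with probability at most $e^{-c\beta\sum_in_i}$.

There are at most $n_1^D$ positions for $B_1$. Given $B_i$, there are at most $(n_i+n_{i+1})^D\le(n_in_{i+1})^D$ positions for $B_{i+1}$. Summing over chains,

$$\nu_\pi(r)\le Ce^{-c\beta r/(2\sqrt D)}\sum_{j\ge1}\Big(\sum_{n\ge2}n^{2D}e^{-c\beta n/2}\Big)^j .$$

For large $\beta$, the sum over $j$ is less than $1/C$. This proves (a).

*Step 4: the lower bound.* Apply (20) with $g$ supported on two sites. The effective resistance between any two sites of the torus is at most $C$ when $D\ge3$. We obtain $P(|s_x-s_0|>1/20)\le2Ne^{-c\beta}$.

Let $X$ be a ball of radius $r+C$ about the origin, large enough to determine $E_r$. If $r\le e^{c\beta}$ with $c$ small, then with probability at least $1/2$ all spins in $X$ are within $1/20$ of $s_0$. By rotation invariance, with probability at least $c$ they are all within $1/10$ of $\mathbf e$.

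The string $\sigma$ differs from $\mathbf e$ at no more than $Cr$ sites of $X$. Condition on all the other spins. By finite energy, the spins at these sites are within $1/10$ of $\sigma$ with conditional probability at least $e^{-C\beta r}$. If the other spins in $X$ are within $1/10$ of $\mathbf e$, then $E_r$ occurs. Equation (12) gives (b). ∎

For $D>3$, part (b) excludes a pair cost proportional to $r^{D-2}$, which is the estimate obtained from a cut-off spherical monopole. The linear alternative of Ostlund [8], also considered in [10], is the correct one.

### B. The crossover to a dense gas

By Theorem 2, $\ell_{\rm neut}/\ell_{\rm perc}\to1$ whenever $T\ge C/\ln\ln L$. This is the dense regime of [10]. It overlaps the magnetized phase, which for $N=3$ includes all $T<1.31$ [11]. The next result shows that the scale $1/\ln\ln L$ is sharp.

**Theorem 4.** *Let $N=D\ge3$ and $C\ln\ln L\le\beta\le c\ln L$. With probability tending to one as $L\to\infty$,*

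$$\ell_{\rm neut}\le\ell_{\rm pair}\le\ln L,\qquad\ell_{\rm perc}>\ln^2L .$$

*Proof.* Theorem 3(a) gives $P(\ell_{\rm pair}>\ln L)\le L^De^{-c\beta\ln L}\to0$.

Fix two boxes of side about $L/4$, at distance at least $L/5$ from each other. Each contains $cL^D$ cells without common corners. Each of these cells is charged with conditional probability at least $ce^{-C\beta}\ge c/L$. So both boxes contain a charge with probability tending to one.

If in addition $\ell_{\rm perc}\le\ln^2L$, there is a chain of $j=\lceil\ln L\rceil$ distinct charged cells with steps of length at most $\ln^2L$. At least $j/2^D$ of them have no common corners, and each is a bad cube. By (21), the probability that such a chain exists is at most

$$L^D\left(C\,e^{-c\beta}\ln^{2D}L\right)^j .$$

This tends to zero when $\beta\ge C\ln\ln L$ with $C$ large. ∎

## V. Conclusions

We have shown that the point defects of the $O(N)$ model in $D=N$ dimensions can be paired at every temperature, and we have found the leading behavior of the optimal pair-size tail. It is set by the free energy $f$ of the monopole-suppressed model studied in [3]. For $N\ge3$ and low temperature, the tail is exponential in $r$ up to distances of order $e^{c\beta}$, and follows the volume law beyond $Ce^{C\beta}$. This establishes the no-unbinding conclusion of [10] without any diluteness assumption.

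The dense state needs a different interpretation. It does coexist with long-range order, as found in [10]. Its onset, however, drifts to zero temperature as $1/\ln\ln L$, which is slow enough to resemble a fixed threshold in a simulation. The authors of [10] cautioned, in the vortex case, that finite-volume scaling would be needed to locate it.

Theorems 1 and 2 also hold for vortices above the Kosterlitz–Thouless temperature. The limit of $\ell_{\rm neut}/(\ln L)^{1/D}$ is finite, positive and continuous in $T$, through both $T_{\rm KT}$ and $T_c$. A divergence of this length therefore cannot serve as a criterion for unbinding. There is no conflict with [1,2,5], where unbinding refers to the screening of test charges and to the decay of correlations.

Some questions remain. We have not determined the string tension, since the constants in (2) differ, nor the shape of the crossover between (1) and (2). Our proofs use fixed-length spins and a reflection-symmetric triangulation. They do not cover the soft-spin $\lambda\phi^4$ model used for the three-dimensional simulations in [10].

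## Appendix A: The volume of the gap between two sets

We prove Lemma 2. Take $z=0$, and discard the parts of $A$ and $W$ outside $B(0,M\rho)$. Consider the shells

$$\{x\in\mathbb R^D:\ 3j\rho<|x|\le(3j+1)\rho\},\qquad j=1,\dots,4^D .$$

Suppose first that shell $j$ misses $A$. The set $A_0=A\cap B(0,3j\rho)$ is nonempty. For each lattice vector $y$ with $0<|y|\le\rho$, choose $a(y)\in A_0$ maximizing $a\cdot y$.

By maximality, $a(y)+y$ is not in $A_0$. It lies in $B(0,(3j+1)\rho)$, so it is not in $A$. It is within $\rho$ of $A$, so it is not in $W$. These points are distinct, because $a(y)+y=a(y')+y'$ implies

$$|y-y'|^2=-\big(a(y)-a(y')\big)\cdot(y-y')\le0 .$$

There are at least $\omega(\rho-\sqrt D)^D-1$ of them. If some shell misses $W$, exchange the roles of $A$ and $W$.

Otherwise every shell meets both sets. The shells are connected, since $D\ge2$. Each therefore contains a point at distance exactly $\rho/2$ from $A$. The open balls of radius $\rho/2$ about these points are disjoint, lie in $B(0,M\rho)$, and miss $A\cup W$. Each holds at least $\omega(\rho/2-\sqrt D)^D\ge\omega(\rho/4)^D$ lattice points, for a total of at least $\omega\rho^D$. ∎

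## Appendix B: Inserting a string into a void

We prove Lemma 1. The idea is to open a tube in a defect-free configuration by repeating lattice layers, and to run the string through it.

Choose $r'=r+C$ so that all cells entering $E_r$ lie within distance $r'-2\sqrt D$ of the origin. Only these cells are considered in Steps 2 and 3. Let $X$ be the set of sites with $|x|\le r'$.

*Step 1: a stable void.* Let $0<\eta\le1/2$. Call a cell *regular* if any set of at most $N$ vectors, taken from its corner spins and $\mathbf e$, has convex hull at distance at least $\eta$ from the origin.

In an irregular cell, one of these vectors is within $N\eta$ of the span of at most $N-1$ others. For independent uniform spins this has probability at most $C\eta$. Apply (7) to $P^0$, and then finite energy to $(L/2)^D$ cells without common corners. This gives

$$P^0(\text{a given cell is irregular})\le e^{f_L}\,P(\text{all cells are irregular})^{1/L^D}\le e^{f_L}\big(Ce^{C\beta}\eta\big)^{2^{-D}} .$$

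Let $G$ be the event that all cells with every corner in $X$ are neutral and regular. Choosing $\ln(1/\eta)=C(1+\beta+\ln r)$ makes $P^0(G)\ge1/2$. By (9) and (10),

$$P_X(G)\ge\exp\left[-f_L\omega r^D-C(1+\beta)r^{D-1}\right].\tag{B1}$$

*Step 2: opening the tube.* Put $\varphi(t)=\operatorname{sgn}(t)\max(|t|-w,0)$ and

$$\Phi(x)=(\varphi(x_1),\dots,\varphi(x_{D-1}),x_D),\qquad X'=\Phi^{-1}(X)\supset X .$$

For $s\in G$, define $s'=s\circ\Phi$ on $X'$. On a given cell, $\Phi$ acts in one of two ways.

- It is an even translation. The cell is then neutral, and $|\hat s'|\ge\eta$ on its boundary.
- It collapses at least one direction. The vertices of each simplex then have at most $N$ distinct images, all corners of one regular cell. So $|\hat s'|\ge\eta$ on the whole cell, which is again neutral.

In the tube $|x_\perp|_\infty\le w$, the spin $s'_x=s_{(0,x_D)}$ depends only on $x_D$.

*Step 3: inserting the string.* For $N\ge3$, replace $s'_x$ by $\sigma_x$ wherever $|x_\perp|_\infty\le w-1$. Cells outside the tube are unaffected.

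A cell of the tube that touches its lateral boundary now carries only the values $s_{(0,t)}$, $s_{(0,t+1)}$ and $\mathbf e$, for some $t$. Since $3\le N$, regularity gives $|\hat s'|\ge\eta$ on that cell. The remaining cells of the tube carry $\sigma$. Thus $Q(\mathcal K)=\pm1$, and all cells outside the core are neutral.

For $N=2$, instead rotate $s'_x$ by the angle $\pi(x_1+w)/w$ at the sites with $|x_1|\le w$ and $x_2\ge1$. The rotation is trivial at $x_1=\pm w$. In each plaquette of the tube above the core, opposite bonds have equal angle increments, so the plaquette is neutral. Around the core, the increments total $\pm2\pi$ on top and zero on the bottom, and they cancel on the two sides. Again $Q(\mathcal K)=\pm1$.

In both cases $|\hat s'|\ge\eta$ on the boundary of every cell outside the core, and hence also on the boundary of the core. So $E_r$ holds for $s'$, and for every configuration within $\eta/2$ of $s'$.

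*Step 4: the probability.* Define $\iota:X\to X'$ by leaving $y_D$ fixed and, for $i<D$, sending $y_i$ to $y_i+w$ if $y_i\ge0$ and to $y_i-w$ otherwise. Then $s'\circ\iota=s$. Call the sites of $X'\setminus\iota(X)$ *inserted*. There are at most $Cr^{D-1}$ of them.

Apart from $Cr^{D-1}$ exceptions, $\iota$ matches the bonds of $X$ with those of $X'$. For every configuration $\tau$ on $X'$, the energies of $\tau$ and $\tau\circ\iota$ therefore differ by at most $Cr^{D-1}$. With the uniform spin measure normalized to one, the two partition functions differ by a factor of at most $e^{C\beta r^{D-1}}$.

Now integrate over those $\tau$ for which $s=\tau\circ\iota$ lies in $G$ and each inserted spin is within $\eta/2$ of $s'_x$. All of them lie in $E_r$. Hence

$$P_{X'}(E_r)\ge P_X(G)\,e^{-C\beta r^{D-1}}\big(c\,\eta^{N-1}\big)^{Cr^{D-1}} .$$

The set $X'$ lies within distance $r+C$ of the origin, and $b(X')\le Cr^{D-1}$. Combining the last bound with (B1) and (6) proves the lemma. ∎
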